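\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}{Example}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[The multidimensional Wynn recurrence]{Integrability and geometry of the Wynn recurrence in projective spaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wynn recurrence, Hermite--Pad\'e approximation, discrete Schwarzian KP equation, Desargues maps, skew fields, quasideterminants, pentagram map}
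\subjclass[2010]{41A21, 41A28, 37K10, 37K60, 65Q30, 51A20}

\begin{abstract}
Doliwa and Siemaszko identified the Wynn recurrence, a relation between five points of a projective line over a skew field, with a reduction of the discrete Schwarzian Kadomtsev--Petviashvili (KP) equation. We extend this theorem to projective spaces of every dimension $m-1$ and prove the converse of the extension. The new recurrence relates a point of an $m$-dimensional lattice to its $2m$ nearest neighbours, and it can be solved by a ruler construction. For lattices in general position it is equivalent to the linear problem of the non-commutative multidimensional Toda system. Up to an extension of scalars, its solutions are exactly the slices of translation invariant solutions of the Schwarzian KP system in $m+1$ variables. Non-commutative Hermite--Pad\'e approximants of both types satisfy the recurrence, and its multipoint version produces the table of simultaneous rational interpolants from the partial sums alone. The pentagram map and its corrugated generalizations appear as two-dimensional subsystems of the reduction.
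\end{abstract}
\maketitle

\section{Introduction}

Among the identities which link Pad\'e approximation~\cite{BGM} with discrete integrable systems, the recurrence of Wynn~\cite{Wynn}
\begin{equation}\label{eq:Wynn}
(R_{(1)}-R)^{-1}+(R_{(-1)}-R)^{-1}=(R_{(2)}-R)^{-1}+(R_{(-2)}-R)^{-1}
\end{equation}
is special because it contains nothing but the approximants. Here and below $R_{(\pm i)}(n)=R(n\pm e_i)$, where the $e_i$ are the basis vectors of the integer lattice. The recurrence holds for series with non-commuting coefficients~\cite{Draux}, and Claessens~\cite{Claessens} found its version for rational interpolation. Doliwa and Siemaszko~\cite{DS-W} showed that over any skew field equation~\eqref{eq:Wynn} follows from the linear problem of the discrete-time Toda chain and describes a degenerate quadrangular set on the projective line. Their main result identifies it with the reduction $R(n+e_1+e_2,p)=R(n,p+1)$ of the discrete Schwarzian Kadomtsev--Petviashvili (dSKP) equation; see~\cite{KS} for the complex case. The same equation defines the leapfrog map~\cite{GSTV}, whose non-commutative Lax pair was given by Wang and Li~\cite{WL}.

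For $m$ series the Pad\'e table is replaced by the $m$-dimensional Hermite--Pad\'e table~\cite{Mahler}, whose entries are points of a projective space of dimension $m-1$. The type~I polynomials solve the linear problem of the Hirota system together with a constraint due to Paszkowski~\cite{Paszkowski}. This leads to the multidimensional Toda system~\cite{ADMV,DS-HP}, which Doliwa extended to skew fields~\cite{D-NHP} and, in the commutative case, to interpolation~\cite{D-NA}. A generalization of the Wynn recurrence was proposed in~\cite{DS-HP} as part of a geometric algorithm for the commutative type~I table. There equation~\eqref{eq:Wynn} is available on the boundary planes, and the step in the interior is the Veblen configuration, that is, the dSKP equation. That step is valid for every Desargues map~\cite{D-Des}, so it does not distinguish the Toda reduction.

We ask for a local, projectively invariant equation on the points alone which \emph{characterizes} this reduction, and for its place in the dSKP theory. Our answer, in affine coordinates $R\in\DD^{m-1}$ over a skew field $\DD$, is
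\begin{equation}\label{eq:main}
\Delta_1(R_{(1)})^{-1}(R_{(1)}-R)=\dots=\Delta_m(R_{(m)})^{-1}(R_{(m)}-R).
\end{equation}
The scalar factors are the quasideterminants~\cite{GGRW}
\begin{equation}\label{eq:Delta}
\Delta_k(P)=\begin{vmatrix}\boxed{1}&P-R\\ \one&C_k\end{vmatrix}=1-(P-R)\,C_k^{-1}\one ,
\end{equation}
where $C_k$ is the square matrix with rows $R_{(-i)}-R$, $i\neq k$, and $\one$ is a column of units. For $m=2$ this is~\eqref{eq:Wynn}.

We prove that for lattices in general position \eqref{eq:main} is equivalent to the linear problem of the non-commutative multidimensional Toda system (Theorem~\ref{th:lin}). We then prove that it is equivalent to the reduction
\begin{equation}\label{eq:red}
\hat R(n+e_1+\dots+e_m,\,p)=\hat R(n,\,p+m-1)
\end{equation}
of the dSKP system in $m+1$ variables (Theorem~\ref{th:red}). For $m=2$ the constraint eliminates $p$, and the result of~\cite{DS-W} follows by substitution. For $m>2$ there are $m-2$ intermediate layers. They have to be eliminated in one direction of the proof and constructed in the other, where a countable $\DD$ is first enlarged. We also show that non-commutative simultaneous rational interpolants satisfy a multipoint form of~\eqref{eq:main} (Theorem~\ref{th:cross}).

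The closest precursor of this last result is Van Iseghem's extended cross rule~\cite{VanIseghem}, which concerns the two-index table of commutative vector Pad\'e approximants at one point. We have not compared the two rules term by term, and we claim no novelty for a cross rule in that setting.

Section~\ref{sec:HP} introduces the interpolants and their linear identities. In Section~\ref{sec:Wynn} we derive the recurrence and describe its geometry. The two equivalence theorems are proved in Section~\ref{sec:int}, and Section~\ref{sec:pent} relates them to the pentagram maps.

Throughout, $m\geq2$ and $\VV=\DD^m$ is the left vector space of rows with standard basis $\varepsilon_1,\dots,\varepsilon_m$. Points and hyperplanes of $\PP(\VV)$ are identified with subspaces of $\VV$. We write $e=e_1+\dots+e_m$, $|n|=n_1+\dots+n_m$ and $\NN=\{0,1,2,\dots\}$.

\section{Non-commutative simultaneous rational interpolants}\label{sec:HP}

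In this Section we set up the type~II Hermite--Pad\'e problem over $\DD$ with arbitrary nodes. The arguments by uniqueness are the classical ones of~\cite{Mahler,Paszkowski}.

\subsection{The interpolation problem}
Let $t$ be a central indeterminate. Fix nodes $x_0,x_1,\dots$ in the centre of $\DD$, not necessarily distinct, and put $\omega_s=(t-x_0)\cdots(t-x_{s-1})$. Consider $f_1=1$ and formal Newton series $f_i=\sum_{j\geq0}f_{i,j}\,\omega_j$, $i=2,\dots,m$, with coefficients in $\DD$. Let $F_s\in\DD[t]^m$ be the row of their partial sums over $j\leq s$, with first entry $1$.

A row $W=(W_1,\dots,W_m)\in\DD[t]^m$ \emph{has order $s$} if $W\equiv W_1F_{s-1}$ modulo $\omega_s$; for $s=0$ there is no condition. Since $F_s\equiv F_{s-1}$ modulo $\omega_s$, order $s+1$ implies order $s$. A row of order $s+1$ satisfies $W(x_s)=W_1(x_s)F_s(x_s)$, and therefore
\begin{equation}\label{eq:div}
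W\text{ has order }s+1,\quad W_1(x_s)=0\quad\Longrightarrow\quad W=(t-x_s)X,\quad X\text{ has order }s .
\end{equation}
For $n\in\NN^m$ define the left $\DD$-vector space
\[
M(n,s)=\{W\colon W\text{ has order }s,\ \deg W_i<s-n_i\text{ for all }i\}.
\]

\begin{Def}
The index $n\in\NN^m$ is \emph{normal} if $M(n,|n|)=0$.
\end{Def}

Put $s=|n|$. The space $M(n,s)$ is given by $(m-1)s$ linear equations in as many unknowns, so normality is the invertibility of a square matrix. For $M(n,s+1)$ there is one unknown more than there are equations. By~\eqref{eq:div}, for a normal index this space is spanned by a unique row $W(n)=W(n;t)$ with $W_1(n;x_s)=1$. The fractions $W_1^{-1}W_i$ are the simultaneous rational interpolants of the series $f_i$. If all nodes vanish, they are the simultaneous Pad\'e approximants. We border the table by setting
\begin{equation}\label{eq:border}
W(n-e_i)=\omega_{|n|}\,\varepsilon_i\qquad\text{when }n\in\NN^m,\ n_i=0 .
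\end{equation}

\subsection{Analogs of the Frobenius identities}
Fix a central element $x\in\DD$ different from all the nodes. It may be an indeterminate, because replacing $\DD$ by the skew field $\DD(x)$ does not affect normality.

\begin{Prop}\label{prop:Frob}
Let $n\in\NN^m$ and $s=|n|$. Assume that $n$ and those indices $n\pm e_i$ which belong to $\NN^m$ are normal. Then there are constants in $\DD$ such that
\begin{align}
W_{(k)}-W_{(l)}&=c_{kl}\,(t-x_{s+1})\,W,\label{eq:F1}\\
W&=\sum_i a_i\,W_{(-i)},\qquad a_1,\dots,a_m\neq0,\label{eq:F2}\\
W_{(k)}&=\beta_kW+(t-x_s)\sum_{i\neq k}\gamma_{ki}\,W_{(-i)}.\label{eq:F3}
\end{align}
Here $\beta_k-\beta_l=c_{kl}(x_s-x_{s+1})$, and $\beta_k=1$ if $x_s=x_{s+1}$. At $t=x$ the rows $W_{(-i)}$ form a basis of $\VV$, and the rows $W_{(k)}$ do not vanish.
\end{Prop}

\begin{proof}
Let $B(n)$ be the space of rows $X$ of order $s$ with $\deg X_i\leq s-n_i$ for all $i$. Send $X$ to the vector whose $i$th entry is the coefficient of $t^{s-n_i}$ in $X_i$. This map $B(n)\to\VV$ has kernel $M(n,s)=0$. It takes $W_{(-i)}\in B(n)$ to a multiple of $\varepsilon_i$, necessarily non-zero; this includes the case~\eqref{eq:border}. Hence the rows $W_{(-i)}$ form a basis of $B(n)$, and the $k$th coordinate of $X$ in this basis vanishes exactly when $\deg X_k<s-n_k$.

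The row $W$ belongs to $B(n)$. If its $k$th coordinate vanished, it would belong to $M(n+e_k,s+1)=0$. This proves~\eqref{eq:F2}.

The difference $W_{(k)}-W_{(l)}$ lies in $M(n,s+2)$, and its first entry vanishes at $x_{s+1}$. By~\eqref{eq:div} it is $t-x_{s+1}$ times an element of $M(n,s+1)$, which gives~\eqref{eq:F1}.

Put $\beta_k=W_1(n+e_k;x_s)$. By~\eqref{eq:div} we have $W_{(k)}-\beta_kW=(t-x_s)X$, where $X\in B(n)$ and $\deg X_k<s-n_k$. This is~\eqref{eq:F3}. The first entry of~\eqref{eq:F1} at $t=x_s$ gives the formula for $\beta_k-\beta_l$. If $x_s=x_{s+1}$, then $\beta_k=1$ by the normalization of $W_{(k)}$.

Finally, suppose that $X\in B(n)$ vanishes at $x$. Then $X=(t-x)X'$, and $X'\in M(n,s)=0$ because $t-x$ is invertible modulo $\omega_s$. Thus evaluation at $x$ is injective on $B(n)$. For the same reason it is injective on $B(n+e_k)$, which contains $W_{(k)}$.
\end{proof}

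\begin{Rem}
For commuting coefficients and coinciding nodes, identities of this kind are the nearest neighbour relations of multiple orthogonal polynomials~\cite{VanAssche,ADMV}.
\end{Rem}

\section{The multidimensional Wynn recurrence}\label{sec:Wynn}

\subsection{Derivation of the recurrence}
Suppose that the points $R,R_{(-1)},\dots,R_{(-m)}$ of $\PP(\VV)$ form a \emph{frame}, that is, no $m$ of them lie in a hyperplane. Let
\[
H_k=\langle R_{(-i)}\colon i\neq k\rangle,\qquad k=1,\dots,m,
\]
be the faces of the simplex with vertices $R_{(-i)}$. Given a vector $Z$ representing $R$, let $h_k$ be the linear form on $\VV$ which vanishes on $H_k$ and satisfies $h_k(Z)=1$.

If $Z=(1,R)$ and all points of the frame are finite, then
\begin{equation}\label{eq:h-Delta}
h_k(1,P)=\Delta_k(P).
\end{equation}
Indeed, the linear form $(\lambda,v)\mapsto\lambda-(v-\lambda R)C_k^{-1}\one$ equals $1$ on $Z$ and vanishes on $(1,R_{(-i)})$ for $i\neq k$.

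\begin{Th}\label{th:cross}
Under the assumptions of Proposition~\ref{prop:Frob}, let $R(n)$ be the point represented by $W(n;x)$. Then $R,R_{(-1)},\dots,R_{(-m)}$ form a frame. If $Y$ represents $R_{(l)}$, then $R_{(k)}$ is represented by
\begin{equation}\label{eq:cross-hom}
Y+\kappa_s\bigl(h_l(Y)-h_k(Y)\bigr)Z,\qquad\kappa_s=\frac{x-x_{s+1}}{x-x_s}.
\end{equation}
When all the points are finite, this reads
\begin{equation}\label{eq:cross-aff}
R_{(k)}=R+\Bigl[1+\kappa_s\bigl(\Delta_l(R_{(l)})-\Delta_k(R_{(l)})\bigr)\Bigr]^{-1}(R_{(l)}-R).
\end{equation}
\end{Th}

\begin{proof}
The frame property follows from~\eqref{eq:F2} and the last assertion of Proposition~\ref{prop:Frob}. Expression~\eqref{eq:cross-hom} is linear in $Y$ and does not depend on the choice of $Z$. We may therefore take $Z=W(n;x)$ and $Y=Y_l$, where $Y_j=W(n+e_j;x)$. By~\eqref{eq:F3} we have $h_j(Y_j)=\beta_j$. By~\eqref{eq:F1} we have $h_k(Y_l)=\beta_k-c_{kl}(x-x_{s+1})$. Hence
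\[
h_l(Y_l)-h_k(Y_l)=c_{kl}(x_{s+1}-x_s)+c_{kl}(x-x_{s+1})=c_{kl}(x-x_s),
\]
and \eqref{eq:cross-hom} equals $Y_l+c_{kl}(x-x_{s+1})Z=Y_k$. Formula~\eqref{eq:cross-aff} follows from~\eqref{eq:h-Delta} and the identity $(1,R_{(l)})+\delta(1,R)=(1+\delta)(1,R)+(0,R_{(l)}-R)$.
\end{proof}

\begin{Cor}\label{cor:alg}
If all indices are normal, then rule~\eqref{eq:cross-hom} determines the whole table from the boundary data
\[
R(se_1)=[F_s(x)],\qquad R(n-e_i)=[\varepsilon_i]\quad\text{for }n\in\NN^m,\ n_i=0 .
\]
\end{Cor}

\begin{proof}
We have $W(se_1)=F_s$. For $l=1$ and $k\geq2$ the rule gives $R(n+e_k)$ in terms of $R(n)$, $R(n+e_1)$ and the points $R(n-e_i)$. Now use induction on $n_2+\dots+n_m$.
\end{proof}

\begin{Rem}
For $m=2$ formula~\eqref{eq:cross-aff} becomes
\[
(R_{(2)}-R)^{-1}-(R_{(1)}-R)^{-1}=\kappa_s\bigl[(R_{(-1)}-R)^{-1}-(R_{(-2)}-R)^{-1}\bigr],
\]
which is Claessens' identity~\cite{Claessens,D-NA} over a skew field.
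\end{Rem}

\begin{Ex}
Let $m=3$, let all nodes vanish, and write $f_2=\sum u_jt^j$, $f_3=\sum v_jt^j$ and $F_s(x)=(1,S_s)$. Take $n=(s,0,0)$ with $s\geq1$ and $u_sv_s\neq0$. Then $H_1$ is the line at infinity, while $H_2$ is spanned by $(1,S_{s-1})$ and $\varepsilon_3$. Thus $h_1(1,S_{s+1})=1$ and $h_2(1,S_{s+1})=1+xu_{s+1}u_s^{-1}$, and we obtain
\[
R(s,1,0)=S_s+(1-xu_{s+1}u_s^{-1})^{-1}(S_{s+1}-S_s).
\]
The two numerators have degrees at most $s$ and $s+1$ in $x$, as required.
\end{Ex}

\begin{Ex}
Any sequence $S_s\in\DD^{m-1}$ can serve as boundary data: take vanishing nodes, $x=1$ and $(f_2,\dots,f_m)=(1-t)\sum S_st^s$. If the sequence has period $T$, then the row $\sum_{s<T}(1,S_s)t^s$ has every order. It therefore equals $W(n)$ for each normal $n$ with $n_2+\dots+n_m=T-1$ and $n_1\geq n_2,\dots,n_m$. All these entries of the table coincide with the barycentre $[T:S_0+\dots+S_{T-1}]$. For $m=2$ and commuting entries this is the collapse described by Glick and Yao~\cite{Glick,Yao}; see also~\cite{AdTM}.
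\end{Ex}

From now on we consider the autonomous case. When $x_s=x_{s+1}$, identities~\eqref{eq:F1} and~\eqref{eq:F3} show that the interpolants have the following property, which makes no reference to approximation.

\begin{Def}\label{def:W}
A map $R$ from a subset of $\ZZ^m$ to $\PP(\VV)$ satisfies the \emph{multidimensional Wynn recurrence} at $n$ if $R,R_{(-1)},\dots,R_{(-m)}$ form a frame, and $R,R_{(1)},\dots,R_{(m)}$ have representatives $Z,Y_1,\dots,Y_m$ such that
\begin{equation}\label{eq:W}
Y_k-Z\in H_k,\qquad Y_k-Y_l\in\DD Z,\qquad k,l=1,\dots,m .
\end{equation}
\end{Def}

The first condition says that $h_k(Y_k)=1$. It implies $R_{(k)}\not\subset H_k$, and it determines $Y_k$ once $Z$ is chosen.

\subsection{Geometry of the recurrence}
Recall that an \emph{elation} with centre $R=[Z]$ is a projective transformation induced by $Y\mapsto Y+g(Y)Z$, where $g$ is a linear form with $g(Z)=0$.

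\begin{Prop}\label{prop:geom}
Let $R,R_{(-1)},\dots,R_{(-m)}$ be a frame, and let each $R_{(k)}$ be different from $R$ and lie outside $H_k$. Then the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The recurrence~\eqref{eq:W} holds.
\item[(ii)] For all $k,l$, the unique elation with centre $R$ which takes $H_l$ to $H_k$ takes $R_{(l)}$ to $R_{(k)}$.
\item[(iii)] The points $R,R_{(1)},\dots,R_{(m)}$ lie on a line $\ell$, and the traces $X_k=\ell\cap H_k$ satisfy
\begin{equation}\label{eq:trace}
(R_{(k)}-R)^{-1}+(X_l-R)^{-1}=(R_{(l)}-R)^{-1}+(X_k-R)^{-1}
\end{equation}
for all $k,l$. Here we use any affine coordinate on $\ell$ in which $R$ is finite, with the convention $\infty^{-1}=0$.
\end{enumerate}
In an affine chart containing all $2m+1$ points, they are also equivalent to~\eqref{eq:main}.
\end{Prop}

\begin{proof}
Normalize the representatives by $h_k(Y_k)=1$. Then (i) says that all $Y_k$ are congruent modulo $Z$.

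An elation takes $H_l$ to $H_k$ exactly when $g=-h_k$ on $H_l$, that is, when $g=h_l-h_k$. It then sends $Y_l$ to the unique vector congruent to $Y_l$ modulo $Z$ on which $h_k$ equals $1$. This vector represents $R_{(k)}$ exactly when it equals $Y_k$. Hence (i) and (ii) are equivalent.

Both (i) and (iii) imply collinearity, so let $\ell=\langle Y,Z\rangle$. Write $R_{(k)}=[Y+b_kZ]$ and $X_k=[Y+d_kZ]$, where $d_k=-h_k(Y)$. Then $Y_k=(b_k-d_k)^{-1}(Y+b_kZ)$, so (i) holds exactly when $b_k-d_k$ does not depend on $k$. In coordinates on $\ell$ take $Z=(1,R)$ and $Y=(0,1)$. The point with coordinate $P$ is then $[Y+(P-R)^{-1}Z]$, which turns the last condition into~\eqref{eq:trace}.

In an affine chart, \eqref{eq:h-Delta} gives $Y_k=\Delta_k(R_{(k)})^{-1}(1,R_{(k)})$. Modulo $Z=(1,R)$ this is $\bigl(0,\Delta_k(R_{(k)})^{-1}(R_{(k)}-R)\bigr)$. Two vectors with first entry zero are congruent only if they are equal, which gives~\eqref{eq:main}.
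\end{proof}

\begin{Rem}
If $R$ is sent to infinity, condition (iii) says that a single translation of $\ell$ carries the section $(X_1,\dots,X_m)$ of the simplex to $(R_{(1)},\dots,R_{(m)})$. To construct $R_{(k)}$ from $R_{(l)}$ with a ruler, draw $\ell=\langle R,R_{(l)}\rangle$, intersect it with $H_k$ and $H_l$, and solve~\eqref{eq:trace} by the quadrangle construction of~\cite{DS-W}. For $m=2$ we have $X_1=R_{(-2)}$ and $X_2=R_{(-1)}$, and \eqref{eq:trace} is~\eqref{eq:Wynn}.
\end{Rem}

\section{Integrability of the multidimensional Wynn recurrence}\label{sec:int}

We now leave the approximation problem and work on the whole lattice. A map $R\colon\ZZ^m\to\PP(\VV)$ is called \emph{regular} if $R,R_{(-1)},\dots,R_{(-m)}$ form a frame at every $n$. A \emph{lift} of $R$ is a choice of representatives $\psi(n)$ of its points.

\subsection{The linear problem}
The linear problem of the non-commutative Hirota system~\cite{Nimmo} on $\ZZ^N$ is
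\begin{equation}\label{eq:L1}
\psi_{(i)}-\psi_{(j)}=U_{ij}\,\psi ,
\end{equation}
where $\psi$ takes values in a left vector space, $U_{ij}$ takes values in $\DD$, and $U_{ii}=0$. For a solution $\psi$ and $y\in\ZZ^N$ put
\[
E_r(y)=\langle\psi(y+\alpha)\colon\alpha\in\NN^N,\ |\alpha|\leq r\rangle,\qquad E_{-1}(y)=0 .
\]
We need two standard facts.

\begin{Lem}\label{lem:E}
(a) All vectors $\psi(y+\alpha)$ with $|\alpha|=r$ are congruent modulo $E_{r-1}(y)$. Hence for each $i$ the space $E_r(y)$ is spanned by $\psi(y),\psi(y+e_i),\dots,\psi(y+re_i)$.

(b) If $\psi$ and $\psi_{(i)}$ are linearly independent everywhere, then
\begin{equation}\label{eq:HM}
U_{li}(y+e_k)\,U_{ki}(y)=U_{ki}(y+e_l)\,U_{li}(y).
\end{equation}
\end{Lem}

\begin{proof}
(a) Any two such $\alpha$ are connected by moves $\alpha'+e_i\to\alpha'+e_j$ with $\alpha'\in\NN^N$ and $|\alpha'|=r-1$. Each move changes the vector by a multiple of $\psi(y+\alpha')$.

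(b) Adding three shifted copies of~\eqref{eq:L1} gives
\[
U_{li}(y+e_k)\psi_{(k)}+U_{ik}(y+e_l)\psi_{(l)}+U_{kl}(y+e_i)\psi_{(i)}=0 .
\]
Substitute $\psi_{(k)}=\psi_{(i)}+U_{ki}\psi$ and $\psi_{(l)}=\psi_{(i)}+U_{li}\psi$, take the coefficient of $\psi$, and use $U_{ik}=-U_{ki}$.
\end{proof}

For $N=m$ we supplement~\eqref{eq:L1} by the constraint
\begin{equation}\label{eq:L2}
t\,\psi=\sum_{i=1}^m a_i\,\psi_{(-i)},\qquad\sum_{i=1}^m a_i=1,
\end{equation}
with functions $a_i\colon\ZZ^m\to\DD$ and a central parameter $t$. Up to reversing the lattice directions and the order of multiplication, \eqref{eq:L1} and \eqref{eq:L2} form the linear problem of the non-commutative multidimensional Toda system of~\cite{D-NHP}.

\begin{Th}\label{th:lin}
Let $R\colon\ZZ^m\to\PP(\VV)$ be regular.
\begin{enumerate}
\item[(i)] If a lift of $R$ solves \eqref{eq:L1} and \eqref{eq:L2} for some central $t\neq0$, then $R$ satisfies the multidimensional Wynn recurrence everywhere.
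\item[(ii)] If $R$ satisfies the recurrence everywhere, then it has a lift solving \eqref{eq:L1} and \eqref{eq:L2} with $t=1$. This lift is unique up to a constant left factor. Its coefficients $a_i$ and $U_{ij}$, $i\neq j$, vanish nowhere.
\end{enumerate}
\end{Th}

\begin{proof}
(i) Equation~\eqref{eq:L1} at $n-e_i$ reads
\begin{equation}\label{eq:shift}
\psi(n+e_k-e_i)=\psi(n)+U_{ki}(n-e_i)\,\psi(n-e_i).
\end{equation}
Insert this into~\eqref{eq:L2} at $n+e_k$ to get
\[
t\,\psi(n+e_k)=\psi(n)+\sum_{i\neq k}a_i(n+e_k)\,U_{ki}(n-e_i)\,\psi(n-e_i).
\]
Together with~\eqref{eq:L1} this shows that $Z=\psi$ and $Y_k=t\psi_{(k)}$ satisfy~\eqref{eq:W}.

(ii) We first show that the hyperplane
\begin{equation}\label{eq:H}
H(n)=H_k(n-e_k)=\langle R(n-e_k-e_i)\colon i\neq k\rangle
\end{equation}
does not depend on $k$. Both $H_k(n-e_k)$ and $H_l(n-e_l)$ contain $R(n-e_k-e_l)$. For $i\neq k,l$ the points
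\[
R(n-e_k-e_l),\qquad R(n-e_k-e_i),\qquad R(n-e_l-e_i)
\]
are collinear by the recurrence at $n-e_k-e_l-e_i$. They are distinct, since any two of them belong to a common frame. Hence the two hyperplanes coincide. The recurrence at $n-e_k$ also shows that $R(n)\not\subset H(n)$.

The assignment $Z\mapsto Y_k$ of~\eqref{eq:W} is a linear isomorphism $\pi_k$ of the one-dimensional space $R(n)$ onto $R(n+e_k)$. We claim that these maps commute on every elementary square. Take a non-zero $Z\in R(n-e_k-e_l)\subset H(n)$. Its images $\pi_kZ\in R(n-e_l)$ and $\pi_lZ\in R(n-e_k)$ are congruent modulo $Z$, and hence modulo $H(n)$. By \eqref{eq:W} and \eqref{eq:H}, the next step into $R(n)$ does not change the class modulo $H(n)$. Thus $\pi_l\pi_kZ-\pi_k\pi_lZ\in R(n)\cap H(n)=0$.

Consequently every representative of $R(0)$ extends to a unique lift with $\psi_{(k)}=\pi_k\psi$. The second condition in~\eqref{eq:W} is then~\eqref{eq:L1}. We have $U_{ij}\neq0$, because $R_{(i)}$ and $R_{(j)}$ are different points of the frame at $n+e_i+e_j$. The frame at $n$ gives $\psi=\sum a_i\psi_{(-i)}$ with all $a_i\neq0$. Modulo $H(n)$ we have $\psi_{(-i)}\equiv\psi\not\equiv0$, so $\sum a_i=1$. Finally, by the proof of (i), every lift solving the linear problem with $t=1$ satisfies $\psi_{(k)}=\pi_k\psi$. This gives uniqueness.
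\end{proof}

\begin{Ex}
Let $\DD$ be commutative, and let $z_1,\dots,z_m,\alpha_1,\dots,\alpha_m$ be distinct elements with $\sigma=\sum z_r-\sum\alpha_i\neq0$. Define $\psi(n)$ by its entries $\prod_i(z_r-\alpha_i)^{n_i}$, $r=1,\dots,m$. It solves~\eqref{eq:L1} with $U_{ij}=\alpha_j-\alpha_i$. In the partial fraction expansion
\[
\prod_{i}\frac{z-z_i}{z-\alpha_i}=1-\sigma\sum_i\frac{a_i}{z-\alpha_i}
\]
all $a_i$ are non-zero and their sum is $1$. Setting $z=z_r$ gives~\eqref{eq:L2} with $t=\sigma^{-1}$. The Cauchy determinant shows that $[\psi]$ is regular, so it solves the recurrence on all of $\ZZ^m$.
\end{Ex}

\begin{Rem}
Consider the type~I Hermite--Pad\'e forms $\psi(n)$, of degrees $n_1,\dots,n_m$, of a perfect system of series over a skew field. It is proved in~\cite{D-NHP} that they satisfy \eqref{eq:L1} and \eqref{eq:L2} with non-zero $a_i$, after reversing the directions and the order of multiplication; there $t$ is the variable of the series. The forms $\psi(n+e_i)$ are independent over $\DD(t)$, since only $\psi(n+e_i)$ has its $i$th entry of degree $n_i+1$. The proof of (i) is local. Hence type~I approximants satisfy the recurrence, with reversed directions, whenever all $n_i\geq1$.
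\end{Rem}

The relation between the two types, known as Mahler's duality~\cite{Mahler}, has a counterpart for all regular solutions.

\begin{Cor}
If $R$ is a regular solution, then $n\mapsto H(-n)$ is a regular solution in the dual projective space.
\end{Cor}

\begin{proof}
Let $\phi(n)$ be the form with kernel $H(n)$ which equals $1$ on $\psi(n)$. It also equals $1$ on every $\psi(n-e_i)$. The hyperplanes $H(n+e_i)=H_i(n)$ are the faces of a simplex, and $H(n)$ contains none of its vertices, so together they form a frame.

We check~\eqref{eq:W} for $Z=\phi(n)$ and $Y_k=\phi(n-e_k)$. The form $Y_k-Z$ vanishes on the vertex $\psi(n-e_k)$, so it lies in the span of the $\phi(n+e_i)$, $i\neq k$. Both $Y_k$ and $Y_l$ equal $1$ on $\psi(n-e_k-e_i)$ for every $i\neq k$. For $Y_l$ and $i\neq l$ this holds because $\psi(n-e_k-e_i)-\psi(n-e_l-e_i)$ is a multiple of $\psi(n-e_k-e_l-e_i)\in H(n-e_l)$. Thus $Y_k-Y_l$ vanishes on $H(n)$ and is a multiple of $Z$.
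\end{proof}

\subsection{The spectral parameter}
Theorem~\ref{th:lin} produces the linear problem only for $t=1$. We now show that it is compatible for all $t$. Let $a(n)=(a_1(n),\dots,a_m(n))$, and define the $m\times m$ matrices
\[
L_k(n,t)=t^{-1}\,\one\,a(n)+\operatorname{diag}\bigl(U_{k1}(n-e_1),\dots,U_{km}(n-e_m)\bigr).
\]
Let $\Psi(n)$ be the column with entries $\psi(n-e_i)$. By \eqref{eq:L2} and \eqref{eq:shift}, the linear problem gives $\Psi(n+e_k)=L_k(n,t)\Psi(n)$.

\begin{Prop}\label{prop:ZC}
For the coefficients obtained from a regular solution in Theorem~\ref{th:lin}(ii), the equations
\begin{equation}\label{eq:ZC}
L_l(n+e_k,t)\,L_k(n,t)=L_k(n+e_l,t)\,L_l(n,t)
\end{equation}
hold identically in $t$. Each $L_k(n,t)$ has an inverse $\bar L_k(n,t)$ which is polynomial in $t$.
\end{Prop}

\begin{proof}
Both sides are quadratic in $t^{-1}$. Since $a\one=1$, the coefficient of $t^{-2}$ is $\one\,a(n)$ on both sides. The constant terms agree by~\eqref{eq:HM} at the points $y=n-e_i$. The two sides also agree at $t=1$, because both send $\Psi(n)$ to $\Psi(n+e_k+e_l)$ and the entries of $\Psi(n)$ form a basis. Hence the coefficients of $t^{-1}$ agree too.

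For columns $c$ and $c'$, the equation $c'=L_k(n,t)c$ is equivalent to
\begin{equation}\label{eq:inv}
U_{ki}(n-e_i)\,c_i=c'_i-c'_k\quad(i\neq k),\qquad a(n)\,c=t\,c'_k .
\end{equation}
As $U_{ki}\neq0$ and $a_k\neq0$, this determines $c$ polynomially in $t$.
\end{proof}

\begin{Cor}
Every regular solution belongs to a family of regular solutions $R(n;t)$, where $t\neq0$ is central, with the same coefficients $U_{ij}$ and $a_i$.
\end{Cor}

\begin{proof}
By~\eqref{eq:ZC} we can solve $\Psi(n+e_k)=L_k(n,t)\Psi(n)$, starting from the given basis $\Psi(0)$. The $k$th entry of $\Psi(n+e_k)$ equals $t^{-1}a(n)\Psi(n)$ for every $k$; call it $\psi(n)$. Then \eqref{eq:inv} gives \eqref{eq:L1} and \eqref{eq:L2}. The map $[\psi]$ is regular, since the $L_k$ are invertible and all $a_i\neq0$. Apply Theorem~\ref{th:lin}(i).
\end{proof}

\subsection{Reduction of the non-commutative discrete Schwarzian KP system}
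By a \emph{dSKP lattice} we mean a map $\hat R\colon\ZZ^N\to\PP(\VV)$ which has a lift solving~\eqref{eq:L1}, and for which the collinear points $\hat R,\hat R_{(1)},\dots,\hat R_{(N)}$ are always pairwise distinct. These are Desargues maps in the sense of~\cite{D-Des}.

If $Q$ and $P$ are two entries of the lift and $r=Q^{-1}P$, then \eqref{eq:L1} gives $Q_{(i)}(r_{(i)}-r)=Q_{(j)}(r_{(j)}-r)$. Wherever the inverses exist, the compatibility condition of these equations for $Q$ is the dSKP equation
\[
(r_{(jk)}-r_{(k)})(r_{(ik)}-r_{(k)})^{-1}(r_{(ik)}-r_{(i)})(r_{(ij)}-r_{(i)})^{-1}(r_{(ij)}-r_{(j)})(r_{(jk)}-r_{(j)})^{-1}=1 .
\]
The form used in~\cite{DS-W} is obtained by reversing all lattice directions, which preserves both \eqref{eq:Wynn} and \eqref{eq:red}.

\begin{Th}\label{th:red}
\begin{enumerate}
\item[(i)] Let $\hat R\colon\ZZ^m\times\ZZ\to\PP(\VV)$ be a dSKP lattice subject to the constraint~\eqref{eq:red}. Then every regular slice $R=\hat R(\,\cdot\,,p)$ satisfies the multidimensional Wynn recurrence.
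\item[(ii)] Assume that $m=2$ or that $\DD$ is uncountable. Then every regular solution of the recurrence is the slice $p=0$ of a dSKP lattice subject to~\eqref{eq:red}. For arbitrary $\DD$ this holds after extending the scalars to the skew field $\DD((\xi))$ of Laurent series.
\end{enumerate}
\end{Th}

\begin{proof}[Proof of (i)]
Let $\psi$ be a lift solving~\eqref{eq:L1}. Put
\[
Z=\psi(n,p),\qquad Y_k=\psi(n-e+e_k,\,p+m-1).
\]
By~\eqref{eq:red} the vector $Y_k$ represents $R(n+e_k)$. The difference $Y_k-Y_l$ is a multiple of $\psi(n-e,p+m-1)$, which represents $R(n)$. This is the second condition in~\eqref{eq:W}.

Let $y=(n-e+e_k,p)$. Both $Z$ and $Y_k$ have the form $\psi(y+\alpha)$ with $|\alpha|=m-1$, so $Y_k-Z\in E_{m-2}(y)$ by Lemma~\ref{lem:E}(a). This space has dimension at most $m-1$, and it contains the $m-1$ independent vectors $\psi(n-e_i,p)$, $i\neq k$. It therefore equals $H_k$, which gives the first condition.
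\end{proof}

\begin{proof}[Proof of (ii)]
The skew field $\DD((\xi))$ is uncountable, and regular solutions remain such under extension of scalars. So it suffices to prove the first assertion. Let $\psi$ be the lift from Theorem~\ref{th:lin}(ii). We build the intermediate layers from a solution of the linear problem at $t=0$.

\emph{Step 1: the solution at $t=0$.} Let $K(n)$ be the right vector space of columns $c$ with $a(n)c=0$; it has dimension $m-1$. By~\eqref{eq:inv} the matrix $\bar L_k(n,0)$ has kernel $\one\DD$, and its image lies in $K(n)$. Since $a(n+e_k)\one=1$, it restricts to an isomorphism $K(n+e_k)\to K(n)$. Inverting~\eqref{eq:ZC} and setting $t=0$, we see that these isomorphisms commute on elementary squares. Hence there are $m\times(m-1)$ matrices $\Theta(n)$, whose columns form bases of $K(n)$, with $\Theta(n)=\bar L_k(n,0)\Theta(n+e_k)$.

The rows $\Theta_i$ belong to the left vector space $G=\DD^{m-1}$. By~\eqref{eq:inv}, for $i\neq k$,
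\[
U_{ki}(n)\,\Theta_i(n+e_i)=\Theta_i(n+e_i+e_k)-\Theta_k(n+e_i+e_k).
\]
Exchanging $i$ and $k$ shows that $\theta(n)=\Theta_i(n+e_i)$ does not depend on $i$. The displayed equation then says that $\theta$ solves~\eqref{eq:L1} with the same coefficients as $\psi$. The vectors $\theta_{(-i)}$ are the rows of $\Theta$, so they span $G$ and satisfy $\sum a_i\theta_{(-i)}=0$. Since all $a_i\neq0$, any $m-1$ of them form a basis of $G$.

Put $\chi=(\psi,\theta)\in\VV\oplus G$. Denote the spaces of Lemma~\ref{lem:E} for $\chi$, $\psi$ and $\theta$ by $E_r$, $E^\psi_r$ and $E^\theta_r$. The space $E^\psi_{m-1}(n)$ contains all $\psi(n+e-e_i)$, so it equals $\VV$. The space $E^\theta_{m-2}(n)$ contains all $\theta(n+e-e_1-e_i)$, $i\neq1$, so it equals $G$. By Lemma~\ref{lem:E}(a) the dimensions grow by at most one with each step in $r$. Therefore
\begin{equation}\label{eq:dim}
\dim E_r(n)=r+1\quad(r\leq m-1),\qquad\dim E^\theta_r(n)=r+1\quad(r\leq m-2),
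\end{equation}
and the projection $E_{m-1}(n)\to\VV$ is an isomorphism.

\emph{Step 2: a transversal flag.} We choose subspaces $G=G_0\supset G_1\supset\dots\supset G_{m-1}=0$ such that
\begin{equation}\label{eq:flag}
G=G_j\oplus E^\theta_{j-1}(n)\qquad\text{for all }n\in\ZZ^m,\quad0\leq j\leq m-1 .
\end{equation}
For $j=0$ and $j=m-1$ this already holds, which settles the case $m=2$. Let $1\leq j\leq m-2$, and suppose that $G_{j+1}$ has been chosen. The spaces $G_{j+1}\oplus E^\theta_{j-1}(n)$ form a countable family of hyperplanes in $G$. Such a family cannot cover a finite-dimensional space over an uncountable skew field: restrict to a hyperplane outside the family and use induction on the dimension. Take a vector $w$ outside all of them, and put $G_j=G_{j+1}+\DD w$.

By \eqref{eq:dim} and \eqref{eq:flag}, taking the $G$-component gives isomorphisms
\begin{equation}\label{eq:iso}
E_{j-1}(n)\longrightarrow G/G_j,\qquad0\leq j\leq m-1 .
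\end{equation}

\emph{Step 3: the layers.} For $0\leq j\leq m-1$ let $A_j(n)$ be the coset of $E_{j-1}(n)$ which contains all $\chi(n+\alpha)$ with $|\alpha|=j$. By~\eqref{eq:dim} it is disjoint from $E_{j-1}(n)$. By~\eqref{eq:iso} it contains exactly one vector with $G$-component in $G_j$; call this vector $\chi(n,j)$. Then $\chi(n,0)=\chi(n)$. Moreover, the vectors of $E_j(n)$ with $G$-component in $G_j$ are exactly the multiples of $\chi(n,j)$.

Let $j\leq m-2$. The $m+1$ vectors
\begin{equation}\label{eq:star}
\chi(n+e_1,j),\ \dots,\ \chi(n+e_m,j),\ \chi(n,j+1)
\end{equation}
lie in $A_{j+1}(n)$ and have $G$-components in $G_j$. Their differences lie in $E_j(n)$, and are therefore multiples of $\chi(n,j)$. This is~\eqref{eq:L1} in $m+1$ variables at the site $(n,j)$. None of the vectors~\eqref{eq:star} lies in $E_j(n)$, so each is independent of $\chi(n,j)$.

We check that the vectors~\eqref{eq:star} are pairwise different. The vector $\chi(n+e_i,j)$ is a non-zero element of $E_j(n+e_i)$. By~\eqref{eq:iso} its $G$-component is not in $G_{j+1}$, so it differs from $\chi(n,j+1)$.

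Suppose next that $\chi(n+e_i,j)=\chi(n+e_k,j)$ with $i\neq k$. This vector lies in both $E_j(n+e_i)$ and $E_j(n+e_k)$. The sum of these two spaces contains $\chi(n)$, because $U_{ik}\neq0$, and so it equals $E_{j+1}(n)$. By~\eqref{eq:dim} their intersection has dimension $j$, and hence equals $E_{j-1}(n+e_i+e_k)$. By~\eqref{eq:iso} this space has no non-zero vector with $G$-component in $G_j$, a contradiction.

All these vectors lie in $E_{m-1}(n)$, which projects isomorphically onto $\VV$. Thus the $\VV$-components $\psi(n,j)$ solve~\eqref{eq:L1} at all sites with $0\leq j\leq m-2$. At each such site they represent $m+2$ pairwise distinct points.

\emph{Step 4: closing the chain.} Since $\sum a_i=1$, the vector
\[
\sum_i a_i(n+e)\,\chi(n+e-e_i)=\bigl(\psi(n+e),\,0\bigr)
\]
lies in the coset $A_{m-1}(n)$. Its $G$-component is zero, so it equals $\chi(n,m-1)$. Hence $\psi(n,m-1)=\psi(n+e,0)$. We can therefore extend $\psi$ to all $p\in\ZZ$ by the rule $\psi(n,p+m-1)=\psi(n+e,p)$. This rule identifies every site with one for which $0\leq p\leq m-2$. By Step~3, $\hat R=[\psi]$ is a dSKP lattice. It satisfies~\eqref{eq:red}, and its slice $p=0$ is $R$.
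\end{proof}

\begin{Rem}
The passage from one layer to the next is an elementary Darboux transformation of~\eqref{eq:L1}, as in~\cite{Nimmo}. The proof shows that the solutions at $t=0$ make a chain of $m-1$ such transformations close up to the shift by $e$.
\end{Rem}

\section{The Wynn recurrence and the pentagram maps}\label{sec:pent}

Let $m\geq3$. A polygon $(v_q)_{q\in\ZZ}$ in $\PP(\VV)$ is \emph{corrugated} if its consecutive diagonals $\langle v_q,v_{q+m-1}\rangle$ and $\langle v_{q+1},v_{q+m}\rangle$ always meet. The higher pentagram map of Gekhtman, Shapiro, Tabachnikov and Vainshtein~\cite{GSTV} replaces such a polygon by the sequence of intersection points. For $m=3$ it is the pentagram map of Schwartz~\cite{Schwartz}. In~\cite{GSTV} the leapfrog map is the member $m=2$ of this family. Descriptions of pentagram maps by lattices of collinear points and by the dSKP equation are given in~\cite{GP,AdTM}. Theorem~\ref{th:red} connects the members $m\geq3$ with the recurrence~\eqref{eq:main}.

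Let $\gamma\colon\ZZ\to\ZZ^m$ be a staircase whose steps $\gamma(q+1)-\gamma(q)$ run cyclically through $e_2,\dots,e_m$.

\begin{Prop}
Let $R$ be a regular solution of the multidimensional Wynn recurrence, let $\hat R$ be an extension given by Theorem~\ref{th:red}(ii), and put $v^r_q=\hat R(\gamma(q),r-q)$. Then every polygon $v^r$ is corrugated, and
\[
v^{r+1}_q\subset\langle v^r_{q-m},v^r_{q-1}\rangle\cap\langle v^r_{q-m+1},v^r_q\rangle .
\]
Thus $v^{r+1}$ is the image of $v^r$ under the higher pentagram map wherever these two lines are different. Every $(m-1)$th vertex of each polygon is a point of $R$, namely $v^r_q=R(\gamma(q)+ue)$ for $r-q=(m-1)u$.
\end{Prop}

\begin{proof}
Consider the site $(\gamma(q),r-q)$. Its neighbour along the staircase carries $v^{r+1}_{q+1}$, and its neighbour in the direction $p$ carries $v^{r+1}_q$. Since $\gamma(q)+e_1=\gamma(q-m+1)+e$, constraint~\eqref{eq:red} shows that its neighbour in the direction $e_1$ carries $v^r_{q-m+1}$. Hence the line through the distinct points $v^r_{q-m+1}$ and $v^r_q$ contains $v^{r+1}_q$ and $v^{r+1}_{q+1}$. Apply this for $q$ and for $q-1$. The last assertion follows by iterating~\eqref{eq:red}.
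\end{proof}

\section{Conclusion and open problems}

The three descriptions of the Wynn recurrence given in~\cite{DS-W}, by a linear problem, by an incidence construction and by a reduction of the dSKP equation, extend to projective spaces of every dimension over a skew field. For regular lattices each of them is equivalent to equation~\eqref{eq:main}, the last one up to an extension of scalars. Simultaneous Pad\'e approximants with a normal table solve a boundary value problem for this equation.

Three questions remain open. First, all our results assume normality or regularity. For $m=2$ singular blocks of the Pad\'e table are crossed by Cordellier's identity~\cite{Cordellier}, and we do not know its analog for $m>2$. Second, we derived the multipoint rule~\eqref{eq:cross-hom} from the interpolation problem, but proved the converse theorems only for $\kappa_s=1$. Third, we do not know whether the extension of scalars in Theorem~\ref{th:red}(ii) is ever necessary.

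\end{document}
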